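\documentclass[10pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\cb}{\mathbf{c}}
\newcommand{\wb}{\mathbf{w}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\yb}{\mathbf{y}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\SEP}{\mathrm{SEP}}
\newcommand{\EQ}{\mathrm{EQ}}

\title{The Oracle Complexity of Linear Programming\\ over a Known List of Constraints}
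\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the number of separation oracle calls needed to decide the feasibility of a linear program in $d$ variables whose constraints are an unknown subset of a known list of $n$ inequalities. The centerpoint method uses $\Ocal(d^2\log n)$ calls, while the standard lower bound is $\Omega(d\log(n/d))$. We prove that randomized algorithms need $\Omega(\min\{n,\ d^2\log(2+n/d^2)\})$ calls. The complexity is therefore $\Theta(n)$ in the regime $n\le d^2$, and $\Theta(d^2\log n)$ in the regime $n\ge d^{2+\delta}$ for any fixed $\delta>0$. The first bound holds already for detecting a negative cycle. We obtain the same tight bounds for learning halfspaces over $n$ points from proper equivalence queries, where the requirement of properness turns out to cost a factor $\Theta(d)$. Finally, we show that a nearly linear gap between proper and improper learning is present even for halfspaces over $3$-sparse sign vectors.
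\end{abstract}

\section{Introduction}\label{sec:intro}

Constraint generation has been a basic tool of optimization since the work of Dantzig, Fulkerson and Johnson on the traveling salesman problem~\cite{DFJ54}. An algorithm proposes a point, is shown a constraint that the point violates, and tries again. The same loop underlies the ellipsoid method~\cite{GLS88}, learning from counterexamples~\cite{Angluin88,MT94}, and protocols for distributed optimization~\cite{BBEMN22}. In many of these uses, the constraints that could appear are known beforehand, and only the set of those that do appear is unknown. For example, the possible constraints may be the edges of a complete graph or the points of a public data set.

Formally, let $\Ucal$ be a list of linear inequalities
\begin{gather}\label{eqn:list}
    \ab_i^T\yb\le \beta_i, \qquad i=1\ldots n,
\end{gather}
in a vector of variables $\yb\in\R^d$. The list is known to the algorithm, and a subsystem $\Scal\subseteq\Ucal$ is hidden. A \emph{separation oracle} for $\Scal$ is a function that maps each $\yb\in\R^d$ to an inequality of $\Scal$ violated by $\yb$, or to the answer ``feasible'' if there is none.

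\begin{definition}\label{def:sep}(Separation Complexity)
Let $\SEP(d,n)$ be the least $Q$ with the following property. For every list $\Ucal$ of at most $n$ inequalities in $d$ variables, there is a randomized algorithm that makes at most $Q$ oracle calls and, for every $\Scal\subseteq\Ucal$ and every separation oracle for $\Scal$, decides with probability at least $2/3$ whether $\Scal$ is feasible.
\end{definition}

The definition puts no limit on computation or on the size of the coefficients. Two simple situations suggest what $\SEP(d,n)$ might be. If every inequality bounds a single variable, then the problem splits into $d$ binary searches, and the worst case is $\Theta(d\log(n/d))$ calls for $n\ge 2d$. If the feasible region is either empty or contains a ball of radius $\rho$ inside the unit ball, then the center of gravity method~\cite{Levin65,Newman65} needs only $\Ocal(d\log(1/\rho))$ calls. Both bounds are nearly linear in the dimension. Counting points to the same answer: the list divides $\R^d$ into at most $(en/d)^d$ regions, so $\Ocal(d\log n)$ bits are enough to name a solution.

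The known algorithm for a general list is slower. It queries a centerpoint of the regions that are still possible. Each call is only guaranteed to discard a $1/(d+1)$ fraction of them, and so, for $n\ge 2d$,
\begin{gather}\label{eqn:gap}
    \Omega\big(d\log(n/d)\big)\ \le\ \SEP(d,n)\ \le\ \Ocal\big(d^2\log(n/d)\big).
\end{gather}
A simplex shows that a \emph{single} halving of the candidates can cost about $d$ calls. It does not show that this can happen $d\log n$ times in a row. The obvious way to repeat the example is to put a small copy of the construction at each vertex of the simplex. This multiplies the length of the list by $d$ at each repetition, and it gives nothing beyond the left side of eqn.~\ref{eqn:gap}.

We show that the repetitions can share their constraints, and that the right side of eqn.~\ref{eqn:gap} is the truth as soon as $n\ge d^{2+\delta}$.

\subsection{Our contributions}\label{sec:contributions}

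Our results are listed below. The notation is collected in Section~\ref{sec:notation}.

\begin{itemize}
    \item We prove that $\SEP(d,n)=\Theta(n)$ for $n\le d^2$ (Theorem~\ref{thm:small}). In this regime, no algorithm improves by more than a constant factor on collecting the constraints one at a time. This holds even for difference constraints on a single directed cycle (Corollary~\ref{cor:cycle}).
    \item We prove that $\SEP(d,n)=\Omega(d^2\log(2+n/d^2))$ for $n\ge d^2$ (Theorem~\ref{thm:large}). Hence the centerpoint method is optimal up to a constant factor whenever $n\ge d^{2+\delta}$ for a fixed $\delta>0$ (Corollary~\ref{cor:tight}). In the remaining window $n=d^{2+o(1)}$, we determine the complexity only up to a factor $\Ocal(\log d)$.
    \item We obtain the same bounds for learning halfspaces over $n$ points from proper equivalence queries (Theorem~\ref{thm:learning}). Improper queries need only $\Ocal(d\log n)$ rounds, so the two models differ by a factor $\Theta(d)$ in the worst case.
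    \item Finally, we prove that deterministic proper learners need $\Omega(d^2/\log d)$ queries on the domain of $3$-sparse sign vectors, where $\Ocal(d\log d)$ improper queries suffice (see Appendix~\ref{sec:sparse}).
\end{itemize}

\subsection{Related Work}\label{sec:related}

The $\Omega(d\log(1/\rho))$ lower bound for cutting plane methods is due to Nemirovski and Yudin~\cite{NY83}. It bisects the coordinates one at a time, and for a list of length $n$ it gives the left side of eqn.~\ref{eqn:gap}. Exact algorithms in the oracle model need some further parameter, such as a bound on the bit length~\cite{GLS88,Jiang22} or a condition number of the constraint matrix~\cite{DVZ}. Dadush, V\'egh and Zambelli~\cite{DVZ} show that no bound in terms of $d$ alone is possible for deterministic algorithms. The length of the list is a purely combinatorial parameter of this kind.

The closest earlier work is in query learning. Maass and Tur\'an~\cite{MT94} proved that halfspaces over the grid $\{1,\ldots,m\}^d$ need $\Omega(d^2\log m)$ equivalence queries, and they gave a nearly matching cutting plane learner. The grid has $n=m^d$ points, so their lower bound is $\Omega(d\log n)$ in our terms. For a general finite class $\mathcal{C}$, halving arguments give upper bounds of the form $\Ocal(K\log|\mathcal{C}|)$, where $K$ is a Helly-type parameter of the class~\cite{Hegedus95,BCGS02}. Hanneke, Livni and Moran~\cite{HLM21} proved the bound $\Ocal(KL\log K)$, where $K$ is the dual Helly number and $L$ is the Littlestone dimension. The general lower bounds in these works have the order of the \emph{maximum} of the two parameters. For halfspaces over $n$ points we have $K=\Ocal(d)$ and $L=\Ocal(d\log n)$, and our result shows that the \emph{product} is needed. We know of no earlier lower bound for halfspaces that exceeds $d\log n$ by a polynomial factor in $d$.

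Other kinds of queries avoid the extra factor $d$. With arbitrary linear sign queries, $\tilde{\Ocal}(d\log n)$ queries locate a point in an arrangement~\cite{HKLM20}. With random counterexamples, $\Ocal(\log|\mathcal{C}|)$ proper queries suffice in expectation~\cite{AD17}. Braverman, Kol, Moran and Saxena~\cite{BKMS19} studied two-party protocols over a known list. They gave an improper learning protocol with $\tilde{\Ocal}(d\log n)$ bits and asked whether a proper one exists. Our result rules out any such protocol that only proposes halfspaces and receives arbitrary counterexamples. It says nothing about general protocols.

Two ingredients of our construction are known. The simplex is the standard tight example for Helly's theorem. Forcing an algorithm to run separate searches in separate pieces of the domain is the idea behind the lower bounds for mixed-integer convex optimization in~\cite{BO17,BJKM23}. Our contribution is a way to repeat these gadgets $\Omega(d)$ times on the same variables while the list grows only by a factor $\Ocal(d)$.

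\subsection{Notation}\label{sec:notation}

Let $[k]=\{1,2,\ldots,k\}$. Logarithms are to base two, and $\ln$ is the natural logarithm. We use $\tilde{\Ocal}(\cdot)$ to hide polylogarithmic factors in $d$ and $\log n$. We call the inequalities in a list its \emph{rows}. For a binary string $s=s_1\ldots s_i$, we write $s_{\le l}$ for its prefix of length $l$, and we define
\begin{gather*}
    \alpha(s)=\sum_{l=1}^{i} 2s_l\,3^{-l}.
\end{gather*}
Thus $[\alpha(s),\alpha(s)+3^{-i}]\subseteq[0,1]$ is the interval with address $s$ in the construction of the Cantor set. It contains $\alpha(s')$ for every extension $s'$ of $s$. The function $\SEP(d,n)$ is nondecreasing in both arguments, since variables may be left unused.

\section{Oracle complexity lower bounds}\label{sec:lower}

Both lower bounds come from one family of instances, which we describe first. The variables form $\Theta(d)$ blocks, and about one unit of mass must be placed in these blocks. The mass is placed in $\Theta(d)$ \emph{levels}, each on a much smaller scale than the one before. At each level, one hidden block takes almost all of the remaining mass and is then retired. The rows of a level allow every other block to hold the small amount of mass that is left. Therefore, all later levels can use these blocks again, with rows that do not depend on which blocks were retired. This keeps the list short. To learn whether a block is the hidden one, an algorithm must first complete a binary search inside that block.

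\textbf{The list.} Fix a positive multiple $h$ of $8$ and an integer $b\ge0$. Let $k=2h$, and define the scales
\begin{gather*}
    g_t=\big(5k\cdot 3^{b}\big)^{-t}, \qquad t=0\ldots h.
\end{gather*}
There are $k$ blocks. Block $j$ has two variables $u_j$ and $v_j$, and we call $u_j$ its \emph{mass}. The list $\Ucal_{h,b}$ contains the row
\begin{gather*}
    M:\quad \sum_{j=1}^k u_j\ge 1-g_h.
\end{gather*}
For each level $t\in[h]$ and block $j\in[k]$, it contains a \emph{cap} and a \emph{lock},
\begin{gather*}
    C_{t,j}:\quad u_j\le g_t, \qquad\qquad L_{t,j}:\quad u_j\le g_{t-1}-g_t.
\end{gather*}
For each $t\in[h]$, $j\in[k]$, and binary string $s$ of length $i\in[b]$, it contains the \emph{digit row}
\begin{gather*}
    D_{t,j,s}:\quad
    \begin{cases}
        v_j\le \big(\alpha(s)+3^{-i}\big)\,u_j+g_t & \text{if } s_i=0,\\
        v_j\ge \alpha(s)\,u_j-g_t & \text{if } s_i=1.
    \end{cases}
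\end{gather*}
Each pair $(t,j)$ contributes $2^{b+1}$ rows. Hence, $\Ucal_{h,b}$ has $4h$ variables and $4h^2 2^b+1$ rows. Its coefficients are rational numbers with $\Ocal(h(b+\log h))$ bits.

\textbf{The hidden system.} Let $j_1,\ldots,j_h$ be a uniformly random sequence of distinct blocks. Independently, for each $t\in[h]$ and $j\in[k]$, let $\sigma_{t,j}$ be a uniformly random string in $\{0,1\}^b$. We write $\omega$ for the collection of all these choices. Let
\begin{gather*}
    A_t=[k]\setminus\{j_1,\ldots,j_{t-1}\}
\end{gather*}
be the set of blocks that are available at level $t$, and note that $|A_t|\ge h+1$. The system $\Scal^+_\omega$ consists of $M$ and, for every $t\in[h]$, the following rows:
\begin{itemize}[nosep]
    \item the digit rows $D_{t,j,s}$, for all $j\in A_t$ and all nonempty prefixes $s$ of $\sigma_{t,j}$;
    \item the caps $C_{t,j}$, for all $j\in A_t\setminus\{j_t\}$;
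    \item the lock $L_{t,j_t}$.
\end{itemize}
The system $\Scal^-_\omega$ consists of $\Scal^+_\omega$ and the single extra cap $C_{h,j_h}$.

The next lemma contains all the geometry that we need. Proofs that do not appear in the main text are in Appendix~\ref{sec:proofs}.

\begin{lemma}\label{lemma:geometry}
For every $\omega$ and every $t\in[h]$, the following hold.
\begin{enumerate}[label=(\roman*),nosep]
    \item If a point satisfies $M$ and the locks $L_{\tau,j_\tau}$ for all $\tau<t$, then $\max_{j\in A_t}u_j>2\cdot3^b g_t$.
    \item If $u_j>2\cdot 3^b g_t$, then the point violates $C_{t,j}$. For every string $s$ of length less than $b$, it also violates at least one of $D_{t,j,s0}$ and $D_{t,j,s1}$.
    \item The system $\Scal^+_\omega$ is feasible, and the system $\Scal^-_\omega$ is infeasible.
\end{enumerate}
\end{lemma}

\textbf{The oracle.} Let $\Scal$ be either of the two systems. Given a query point, the oracle checks rows of $\Scal$ in the order below, and it returns the first one that is violated. It starts with $M$. Then, for $t=1,2,\ldots,h$, it takes the block $j\in A_t$ of largest mass, breaking ties by index, and does the following.
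\begin{enumerate}[nosep]
    \item It checks $D_{t,j,s}$ for the prefixes $s$ of $\sigma_{t,j}$ of lengths $1,2,\ldots,b$, in this order.
    \item It checks $C_{t,j}$, if this row belongs to $\Scal$.
    \item It checks $L_{t,j}$, if this row belongs to $\Scal$.
\end{enumerate}
If all these checks pass, it checks the remaining rows of $\Scal$ in a fixed order, and it answers ``feasible'' if none is violated. This is a separation oracle for $\Scal$, and its answer depends only on $\omega$, $\Scal$, and the query.

We record two properties, which follow together by induction on $t$. First, whenever the oracle is at level $t$, the query satisfies $M$ and all earlier locks, so the chosen block has mass greater than $2\cdot3^bg_t$ by Lemma~\ref{lemma:geometry}(i). Second, if the chosen block is not $j_t$, then the call ends at step~2 or earlier, by Lemma~\ref{lemma:geometry}(ii). Thus, a call gets past level $t$ only through the block $j_t$ and its lock.

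We say that block $j$ is \emph{opened at level $t$} the first time that the oracle reaches step~2 for the pair $(t,j)$. The opening is \emph{wasted} if $j\ne j_t$. Let $\Ecal$ be the event that $j_h$ is opened at level $h$. We stop the run of the algorithm at the moment that this happens, and all counts below refer to the stopped run. Up to that moment, the oracles for $\Scal^+_\omega$ and $\Scal^-_\omega$ behave identically. Hence, for a deterministic algorithm, the stopped run and the event $\Ecal$ depend only on $\omega$.

\begin{lemma}\label{lemma:reduction}
Suppose that a randomized algorithm makes at most $Q$ calls and, for every $\omega$, is correct with probability at least $2/3$ on each of $\Scal^+_\omega$ and $\Scal^-_\omega$ with the above oracle. Then there is a deterministic algorithm that makes at most $Q$ calls and has $\PP(\Ecal)\ge 1/3$.
\end{lemma}

\subsection{Lower bounds for the $n\le d^2$ regime}\label{sec:small}

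Our first bound counts only wasted openings. Informally, nothing distinguishes $j_t$ from the other available blocks until it is opened, so an algorithm has to try a constant fraction of the blocks at most levels. This argument does not need the digit rows.

\begin{lemma}\label{lemma:openings}
Fix a deterministic algorithm, and let $W$ be its number of wasted openings. Then
\begin{gather*}
    \PP\big(\Ecal \text{ and } W<h^2/16\big)\le 1/4.
\end{gather*}
\end{lemma}
\begin{proof}
Call a level $t$ \emph{lucky} if $j_t$ is among the first $h/8$ blocks opened at level $t$. To bound the probability of this event, fix all the strings $\sigma_{\tau,j}$ and the blocks $j_1,\ldots,j_{t-1}$. Conditioned on these, $j_t$ is uniform in $A_t$.

Consider an auxiliary oracle that follows the same procedure, except that it treats $C_{t,j}$ as present for every $j\in A_t$. By Lemma~\ref{lemma:geometry}, none of its calls gets past level $t$. Hence, its answers do not depend on $j_t,\ldots,j_h$. Let $B\subseteq A_t$ be the set of the first $h/8$ blocks opened at level $t$ when the algorithm runs against the auxiliary oracle, or all of them if there are fewer. The set $B$ is determined by what we have fixed.

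The true run agrees with the auxiliary run until $j_t$ is opened at level $t$. Therefore, level $t$ can be lucky only if $j_t\in B$, and this has probability at most
\begin{gather*}
    \frac{h/8}{|A_t|}\le\frac{h/8}{h+1}<\frac18.
\end{gather*}
The expected number of lucky levels is thus less than $h/8$. By Markov's inequality, there are at least $h/2$ lucky levels with probability at most $1/4$.

Now suppose that $\Ecal$ occurs and that there are fewer than $h/2$ lucky levels. The call that opens $j_h$ at level $h$ has passed through every earlier level, so $j_t$ has been opened at level $t$ for every $t\in[h]$. At each level that is not lucky, at least $h/8$ other blocks were opened first. Hence, $W\ge (h/2)\cdot(h/8)=h^2/16$.
\end{proof}

\begin{theorem}\label{thm:small}
For all $d\ge32$ and $n\ge257$,
\begin{gather*}
    \SEP(d,n)\ge \frac{\min\{n,d^2\}}{1024}.
\end{gather*}
\end{theorem}
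\begin{proof}
First, consider any $h$ and $b$, and suppose that $Q$ calls suffice for the list $\Ucal_{h,b}$. Take the deterministic algorithm given by Lemma~\ref{lemma:reduction}. By Lemma~\ref{lemma:openings},
\begin{gather}\label{eqn:many_openings}
    \PP\big(W\ge h^2/16\big)\ge\frac13-\frac14=\frac1{12}.
\end{gather}
A wasted opening ends the call in which it occurs, so $W\le Q$ always. We conclude that
\begin{gather}\label{eqn:first_bound}
    Q\ge h^2/16.
\end{gather}

Now take $b=0$, and let $h$ be the largest multiple of $8$ with $4h\le d$ and $4h^2+1\le n$. Our assumptions give $h\ge8$, so $h+8\le2h$. By maximality, either $d<8h$ or $n\le16h^2$. In both cases $\min\{n,d^2\}\le64h^2$, and the theorem follows from eqn.~\ref{eqn:first_bound}.
\end{proof}

When $b=0$, the list has a familiar form. Recall that a directed graph with arc lengths $\ell$ has no negative cycle if and only if there are potentials $p$ with $p_y-p_x\le\ell(x,y)$ for every arc $(x,y)$.

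\begin{corollary}\label{cor:cycle}
For every positive multiple $h$ of $8$, there is a directed multigraph with $2h+1$ vertices and $4h^2+1$ arcs of known lengths, obtained from a directed cycle by adding parallel arcs, with the following property. Deciding with probability $2/3$ whether a hidden subgraph has a negative cycle takes at least $h^2/16$ calls to an oracle that is given potentials and returns a violated arc of the subgraph.
\end{corollary}
\begin{proof}
Take $b=0$, so that the variables $v_j$ do not appear. Substitute $u_j=p_j-p_{j-1}$, where $p_0,\ldots,p_k$ are potentials. Every cap and lock on block $j$ becomes an arc from $j-1$ to $j$. The row $M$ becomes $p_0-p_k\le g_h-1$, which is an arc from $k$ to $0$. A query $p$ is answered by the oracle above at the corresponding point $u$, so eqn.~\ref{eqn:first_bound} applies.
\end{proof}

If the lengths are integers of size polynomial in the number of vertices $d$, then cutting plane methods solve this problem with $\Ocal(d\log d)$ calls. Corollary~\ref{cor:cycle} shows that this bound does not extend to arbitrary lengths, even though the constraint matrix is totally unimodular and only $\Ocal(d^2)$ lengths are possible.

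\subsection{An $\Omega(d^2\log(n/d^2))$ lower bound}\label{sec:large}

We now use the digit rows to make each opening expensive. The rows of level $t$ for block $j$ confine the ratio $v_j/u_j$ to a nested sequence of Cantor intervals. Apart from the small term $g_t$, they are homogeneous in $(u_j,v_j)$. Hence, they are harmless to a solution that has little mass in block $j$, but they bind on any query that has a $1/k$ share of the remaining mass there. Spreading the mass over many blocks therefore does not let an algorithm avoid the searches, and their costs add up.

We say that the \emph{digit} $(t,j,i)$ is \emph{exposed} the first time that the oracle checks the row $D_{t,j,s}$ with $s=(\sigma_{t,j})_{\le i}$.

\begin{lemma}\label{lemma:digits}
Fix a deterministic algorithm that makes at most $Q$ calls, and let $N$ be the number of digits that are exposed. Then $\EE[N]\le2Q$.
\end{lemma}
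\begin{proof}
Condition on $j_1,\ldots,j_h$. The stopped run never reaches the final scan of the remaining rows. Also, the oracle checks the digit rows of a pair $(t,j)$ in order of increasing length. Hence, the $i$-th bit of $\sigma_{t,j}$ has no influence on the run before the digit $(t,j,i)$ is exposed, and we may draw this bit at that moment.

At that moment, the current query and the prefix $s=(\sigma_{t,j})_{\le i-1}$ are already determined, and the query has $u_j>2\cdot3^bg_t$. By Lemma~\ref{lemma:geometry}(ii), it violates at least one of $D_{t,j,s0}$ and $D_{t,j,s1}$. The new bit is uniform. Therefore, conditioned on the run so far, the row that is checked is violated with probability at least $1/2$, in which case the call ends.

Let $V$ be the number of exposures that end a call. Summing over the successive exposures gives $\EE[V]\ge\EE[N]/2$. Since $V\le Q$, the lemma follows.
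\end{proof}

\begin{theorem}\label{thm:large}
For all $d\ge32$ and $n\ge d^2$,
\begin{gather*}
    \SEP(d,n)\ge\frac{1}{25600}\cdot d^2\log\Big(2+\frac{n}{d^2}\Big).
\end{gather*}
\end{theorem}
\begin{proof}
Suppose that $Q$ calls suffice for $\Ucal_{h,b}$, and take the deterministic algorithm given by Lemma~\ref{lemma:reduction}. Before a block $j$ is opened at level $t$, all $b$ digits of the pair $(t,j)$ have been exposed. Different openings involve different pairs, so $N\ge bW$. By Lemma~\ref{lemma:digits} and eqn.~\ref{eqn:many_openings},
\begin{gather*}
    2Q\ \ge\ \EE[N]\ \ge\ b\cdot\frac{h^2}{16}\cdot\frac1{12}.
\end{gather*}
Together with eqn.~\ref{eqn:first_bound}, this gives
\begin{gather}\label{eqn:second_bound}
    Q\ \ge\ \max\Big\{\frac{h^2}{16},\ \frac{b\,h^2}{384}\Big\}\ \ge\ \frac{(b+1)\,h^2}{400}.
\end{gather}
The last step uses the first term of the maximum when $b\le24$ and the second term when $b\ge24$.

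It remains to choose the parameters. Let $h$ be the largest multiple of $8$ with $4h\le d$. Then $d/8<h\le d/4$, and $4h^2+1\le n$. Let $b\ge0$ be the largest integer with $4h^22^b+1\le n$. By maximality,
\begin{gather*}
    n\le4h^2\,2^{b+1}\le d^2\,2^{b-1}.
\end{gather*}
Since $n/d^2\ge1$, we get $2+n/d^2\le3n/d^2\le2^{b+1}$. Substituting $b+1\ge\log(2+n/d^2)$ and $h^2\ge d^2/64$ into eqn.~\ref{eqn:second_bound} proves the theorem.
\end{proof}

The same bounds, less one call, hold for finding a point of a system that is promised to be feasible. Indeed, an algorithm for that task can be run on any system within its budget, and one further call tests its output.

\section{Matching upper bounds and proper learning}\label{sec:upper}

For completeness, we state the known upper bounds with explicit constants. The second is the usual halving argument with centerpoints, as in~\cite{Hegedus95,BCGS02,BO17}.

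\begin{theorem}\label{thm:upper}
For every list of $n$ rows in $d$ variables, a deterministic algorithm decides feasibility with at most $n+1$ calls. If $n\ge d$, then $1+d(d+1)\ln(en/d)$ calls also suffice.
\end{theorem}

\begin{corollary}\label{cor:tight}
Let $d\ge32$ and $n\ge257$. If $n\le d^2$, then $\SEP(d,n)=\Theta(n)$. If $n\ge d^{2+\delta}$ for a fixed $\delta>0$, then $\SEP(d,n)=\Theta(d^2\log n)$. For every $n$, our upper and lower bounds differ by a factor $\Ocal(\log d)$.
\end{corollary}
\begin{proof}
Combine Theorems~\ref{thm:small}, \ref{thm:large}, and~\ref{thm:upper}. If $n\ge d^{2+\delta}$, then $\log(n/d^2)\ge\frac{\delta}{2+\delta}\log n$. For the last claim, note that $\log(en/d)=\log(n/d^2)+\log(ed)$.
\end{proof}

We next turn to learning. Let $\Xcal\subset\R^d$ be a known finite set. A vector $\wb\in\R^d$ defines the halfspace that gives $\xb\in\Xcal$ the label $1$ if $\wb^T\xb\ge0$ and the label $0$ otherwise. In the \emph{proper equivalence query} model~\cite{Angluin88}, the target is an unknown halfspace. In each round, the learner proposes a halfspace. If the proposal agrees with the target on all of $\Xcal$, then the learner succeeds. Otherwise, a teacher returns a point of $\Xcal$ on which they differ. Let $\EQ(d,n)$ be the least $Q$ such that, for every $\Xcal\subset\R^d$ with $|\Xcal|\le n$, some randomized learner succeeds within $Q$ rounds with probability at least $2/3$, for every target and every teacher.

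\begin{theorem}\label{thm:learning}
We have $\EQ(d,n)\ge\SEP(d-1,n-1)$, and both upper bounds of Theorem~\ref{thm:upper} hold for $\EQ(d,n)$. Hence, for $d\ge33$ and $n\ge258$, we have $\EQ(d,n)=\Theta(n)$ if $n\le d^2$, and $\EQ(d,n)=\Theta(d^2\log n)$ if $n\ge d^{2+\delta}$ for a fixed $\delta>0$.
\end{theorem}

If the learner may propose arbitrary labelings of $\Xcal$, then the halving algorithm~\cite{Littlestone88} succeeds in $\Ocal(d\log n)$ rounds. So for $n\ge d^{2+\delta}$, properness costs a factor $\Theta(d)$ in the worst case. A deterministic online learner that always holds a halfspace gives a proper equivalence query learner. Therefore, in this regime it can be forced to make $\Omega(d^2\log n)$ mistakes.

\section{Future work}\label{sec:future}

We have not determined $\SEP(d,n)$ up to a constant factor when $n$ is larger than $d^2$ by a subpolynomial factor. For instance, at $n=d^2\log d$ our bounds are $\Omega(d^2\log\log d)$ and $\Ocal(d^2\log d)$. We suspect that the lower bound is the right one. Proving this would require an algorithm that is better than the centerpoint method.

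Our oracle returns a violated row of the coarsest level that it can. This is allowed in the standard model, but it would be interesting to know the complexity when the oracle must return the violated row that is farthest from the query in Euclidean distance.

Finally, our instances are easy when the rows are split between two parties who may send arbitrary messages. It is enough for each party to announce, for every block, its smallest upper bound on the mass. Thus, the present construction gives no lower bound for the two-party problem of~\cite{BKMS19}.

\appendix

\section{Preliminaries}\label{sec:prelim}

The upper bounds use two classical results. The lower bounds use neither.

\subsection{Centerpoints}

\begin{theorem}[see \cite{Rado46}]\label{thm:centerpoint}
For every nonempty finite set $P\subset\R^d$, there is a point $\cb\in\R^d$ such that every closed halfspace containing $\cb$ contains at least $|P|/(d+1)$ points of $P$.
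\end{theorem}

\subsection{The Sauer--Shelah lemma}

A family $\mathcal{F}$ of subsets of $[n]$ \emph{shatters} a set $I\subseteq[n]$ if every subset of $I$ has the form $F\cap I$ for some $F\in\mathcal{F}$.

\begin{theorem}[see \cite{Sauer72}]\label{thm:sauer}
Let $n\ge d\ge1$. If $\mathcal{F}$ shatters no set of size $d+1$, then $|\mathcal{F}|\le\sum_{i=0}^d\binom{n}{i}\le(en/d)^d$.
\end{theorem}

\section{Proofs}\label{sec:proofs}

\textbf{Proof of Lemma~\ref{lemma:geometry}}
\begin{proof}
(i) The locks give
\begin{gather*}
    \sum_{\tau<t}u_{j_\tau}\le\sum_{\tau<t}(g_{\tau-1}-g_\tau)=1-g_{t-1}.
\end{gather*}
Subtracting this from $M$, and using $g_h\le g_t\le g_{t-1}/2$, we get
\begin{gather*}
    \sum_{j\in A_t}u_j\ge g_{t-1}-g_h\ge\frac{g_{t-1}}2.
\end{gather*}
Since $|A_t|\le k$, some $j\in A_t$ has $u_j\ge g_{t-1}/(2k)=\frac52\cdot3^bg_t$.

(ii) The cap is violated because $u_j>g_t$. Let $s$ have length $i-1$, where $i\le b$. Then $\alpha(s0)=\alpha(s)$ and $\alpha(s1)=\alpha(s)+2\cdot3^{-i}$. If both digit rows hold, then
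\begin{gather*}
    \big(\alpha(s)+2\cdot3^{-i}\big)u_j-g_t\ \le\ v_j\ \le\ \big(\alpha(s)+3^{-i}\big)u_j+g_t.
\end{gather*}
This gives $u_j\le2\cdot3^ig_t\le2\cdot3^bg_t$, contrary to the assumption.

(iii) The system $\Scal^-_\omega$ contains $M$, all the locks $L_{\tau,j_\tau}$, and the caps $C_{h,j}$ for all $j\in A_h$. By part (i) with $t=h$, no point satisfies all of them.

For $\Scal^+_\omega$, consider the point with
\begin{gather*}
    u_{j_t}=g_{t-1}-g_t,\qquad v_{j_t}=\alpha(\sigma_{t,j_t})\,u_{j_t}\qquad\text{for all }t\in[h],
\end{gather*}
and with $u_j=v_j=0$ in all other blocks. The masses sum to $1-g_h$, so $M$ holds. The locks $L_{t,j_t}$ hold with equality. We check the remaining rows of level $t$ by considering two cases for $j\in A_t$.

\textbf{Case 1 ($j=j_t$):} Let $s$ be the prefix of $\sigma_{t,j}$ of length $i$. Then $\alpha(s)\le\alpha(\sigma_{t,j})\le\alpha(s)+3^{-i}$ and $u_j>0$. Hence, $D_{t,j,s}$ holds, even without the term $g_t$.

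\textbf{Case 2 ($j\ne j_t$):} Either $u_j=v_j=0$, or $j=j_\tau$ for some $\tau>t$. In both situations, $0\le v_j\le u_j\le g_t$. Hence, $C_{t,j}$ holds. Every slope $\theta$ that appears in a digit row lies in $[0,1]$. Therefore,
\begin{gather*}
    \theta u_j-g_t\ \le\ 0\ \le\ v_j\ \le\ g_t\ \le\ \theta u_j+g_t,
\end{gather*}
and so every digit row of the pair $(t,j)$ holds.
\end{proof}

\textbf{Proof of Lemma~\ref{lemma:reduction}}
\begin{proof}
Draw $\omega$ at random, and choose between $\Scal^+_\omega$ and $\Scal^-_\omega$ with an independent fair coin. By averaging, some fixing of the algorithm's random choices gives a deterministic algorithm that is correct with probability at least $2/3$ on this distribution.

If $\omega\notin\Ecal$, then this algorithm receives the same answers on the two systems, and so it gives the same output. By Lemma~\ref{lemma:geometry}(iii), the output is wrong on one of them. Hence,
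\begin{gather*}
    \frac23\le\PP(\Ecal)+\frac12\big(1-\PP(\Ecal)\big),
\end{gather*}
which gives $\PP(\Ecal)\ge1/3$.
\end{proof}

\textbf{Proof of Theorem~\ref{thm:upper}}
\begin{proof}
For the first bound, query any point that satisfies all the rows returned so far, and declare infeasibility if there is no such point. Each call either confirms feasibility or returns a new row.

For the second bound, define the \emph{pattern} of a point $\yb$ to be the set of indices $i$ with $\ab_i^T\yb\le\beta_i$. We first show that the patterns shatter no set $I$ of size $d+1$. Choose $\lambda\in\R^I$, not zero, with $\sum_{i\in I}\lambda_i\ab_i=\zero$. After changing the sign of $\lambda$ if necessary, either $\sum_i\lambda_i\beta_i>0$, or $\sum_i\lambda_i\beta_i=0$ and some $\lambda_i$ is positive. Suppose that, among the rows in $I$, a point $\yb$ violates exactly those with $\lambda_i>0$. Then
\begin{gather*}
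    -\sum_{i\in I}\lambda_i\beta_i=\sum_{i\in I}\lambda_i\big(\ab_i^T\yb-\beta_i\big)\ge0,
\end{gather*}
and the inequality is strict if some $\lambda_i$ is positive. Both cases give a contradiction. By Theorem~\ref{thm:sauer}, there are at most $(en/d)^d$ patterns.

Let $P$ contain one point for each pattern. While $P$ is nonempty, query the point $\cb$ given by Theorem~\ref{thm:centerpoint}. If the oracle returns a row $\ab^T\yb\le\beta$, delete from $P$ all the points that violate it. These include every point with $\ab^T\yb\ge\ab^T\cb$, so at least a $1/(d+1)$ fraction of $P$ is deleted. If $\Scal$ is feasible, then the point of $P$ that has the pattern of a feasible point is never deleted. Hence, we may declare infeasibility when $P$ becomes empty. After $m$ calls that return a row, $|P|\le(en/d)^d\,e^{-m/(d+1)}$. Therefore, the algorithm stops after at most $1+d(d+1)\ln(en/d)$ calls.
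\end{proof}

\textbf{Proof of Theorem~\ref{thm:learning}}
\begin{proof}
Let $\Ucal$ be a list of at most $n-1$ rows in $d-1$ variables. Let $\Xcal\subset\R^d$ consist of the point $(-\ab,\beta)$ for each row $\ab^T\yb\le\beta$ of $\Ucal$, and of the point $\xb_0=(\zero,-1)$. We use a learner for $\Xcal$ with $Q=\EQ(d,n)$ rounds to decide the feasibility of $\Scal\subseteq\Ucal$.

Suppose that the learner proposes $\wb=(\yb,y_0)$. If $y_0\le0$, we return $\xb_0$. Otherwise, we call the separation oracle at $\yb/y_0$. If it returns a row, we give the corresponding point to the learner. If it answers ``feasible'', we stop and output this answer. If we have not stopped after $Q$ rounds, or if the learner has no further move, we output ``infeasible''.

The output is always correct when $\Scal$ is infeasible. Now let $\yb^*$ satisfy $\Scal$, and take $(\yb^*,1)$ as the target. The target gives the label $0$ to $\xb_0$ and the label $1$ to the points of all rows of $\Scal$. Hence, every point that we return is a valid counterexample. Moreover, a proposal that agrees with the target on $\Xcal$ has $y_0>0$, and $\yb/y_0$ satisfies $\Scal$. Therefore, we output ``feasible'' with probability at least $2/3$. This proves that $\EQ(d,n)\ge\SEP(d-1,n-1)$.

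For the upper bounds, we repeat the proof of Theorem~\ref{thm:upper} with the rows $-\xb^T\wb\le0$, for $\xb\in\Xcal$. A counterexample $\xb$ now reveals either that $\xb^T\wb\ge0$ or that $\xb^T\wb<0$ for the target $\wb$. In the first algorithm, each counterexample reveals the label of a new point. In the second algorithm, each counterexample excludes a closed halfspace that contains the query $\cb$, and the point of $P$ that has the pattern of the target is never deleted. The bounds on the number of rounds are therefore unchanged. The last statement of the theorem follows as in Corollary~\ref{cor:tight}.
\end{proof}

\section{Halfspaces over sparse vectors}\label{sec:sparse}

The domain in Theorem~\ref{thm:learning} is built for the purpose, and its points have long coordinates. Here, we show that a similar gap occurs on a standard domain. Let $\Xcal_3$ be the set of vectors in $\{-1,0,1\}^d$ with at most three nonzero entries. Halfspaces over this set were studied in~\cite{DLS13}. Since $|\Xcal_3|=\Ocal(d^3)$, the halving algorithm learns them with $\Ocal(d\log d)$ improper queries, and Theorem~\ref{thm:learning} gives $\Ocal(d^2\log d)$ proper queries.

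\begin{theorem}\label{thm:sparse}
Every deterministic learner for halfspaces over $\Xcal_3$ needs $\Omega(d^2/\log d)$ proper equivalence queries in the worst case.
\end{theorem}
\begin{proof}
We use the caps and locks of Section~\ref{sec:lower}, but the scales are now coordinates of the weight vector. Let $k=\lfloor d/4\rfloor$, $\ell=\lceil\log(2k)\rceil$, and $T=\lfloor(k-1)/\ell\rfloor$. For large $d$, we have $1\le T\le k/2$. We name $2k+2\ell T+1\le d$ coordinates of $\wb$ as
\begin{gather*}
    u_1,\ldots,u_k,\qquad p_1,\ldots,p_k,\qquad z_0,\ldots,z_{\ell T},\qquad z'_1,\ldots,z'_{\ell T},
\end{gather*}
and we write $p_0=0$ and $g_t=z_{\ell t}$. The teacher keeps a set $\Kcal$ of conditions on $\wb$. Initially, these are
\begin{gather*}
    p_j\le p_{j-1}+u_j \quad (j\in[k]),\qquad g_0-g_T\le p_k,\\
    z_i\le z'_i \quad\text{and}\quad z_i+z'_i\le z_{i-1}\quad (i\in[\ell T]),\qquad z_{\ell T}>0.
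\end{gather*}
Each of these conditions, and each one added later, prescribes the label of a point of $\Xcal_3$. The initial conditions imply that $g_{t-1}\ge2k\,g_t>0$ for all $t\in[T]$, and that $\sum_ju_j\ge g_0-g_T$.

The teacher goes through the levels $t=1\ldots T$. At level $t$, it has already chosen distinct blocks $j_1,\ldots,j_{t-1}$, and $\Kcal$ contains the locks $u_{j_\tau}\le g_{\tau-1}-g_\tau$ for all $\tau<t$. Let $A_t=[k]\setminus\{j_1,\ldots,j_{t-1}\}$. If a proposal violates a condition of $\Kcal$, the teacher returns the corresponding point. Otherwise,
\begin{gather*}
    \sum_{j\in A_t}u_j\ \ge\ g_{t-1}-g_T\ \ge\ (2k-1)\,g_t\ >\ k\,g_t,
\end{gather*}
so some $j\in A_t$ has $u_j>g_t$. The teacher then adds the cap $u_j\le g_t$ to $\Kcal$ and returns the corresponding point. This cap is new, since the proposal satisfied $\Kcal$. As soon as all but one block of $A_t$ have been capped at level $t$, the teacher calls the remaining block $j_t$, adds its lock to $\Kcal$, and moves to the next level.

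Level $t$ lasts at least $k-t$ rounds, so the process lasts at least $T(k-T)=\Omega(d^2/\log d)$ rounds. It remains to find a target that is consistent with all the answers. If the process stays at some level forever, we cut it off after $T(k-T)$ rounds, let $j_t$ be a block that is still uncapped at the current level, and choose the later $j_\tau$ to be any distinct unused blocks. Set $z_i=z'_i=2^{-i}$, $u_{j_t}=g_{t-1}-g_t$ for $t\in[T]$, $u_j=0$ for all other $j$, and $p_j=u_1+\cdots+u_j$. The initial conditions and the locks hold. A block that was capped at level $t$ has mass zero or equals $j_\tau$ for some $\tau>t$, so its mass is at most $g_t$. Hence, this target satisfies all of $\Kcal$, and every returned point is a valid counterexample.
\end{proof}

\end{document}
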